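\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{stheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\he}{\mathbb H^n}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}
\newcommand{\scal}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Continuous primitives with maximal regularity]{Bounded and continuous primitives with maximal regularity in Euclidean spaces, Heisenberg groups and Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that closed forms of degree at least two on Euclidean spaces and Heisenberg groups, with coefficients in a critical Morrey space, have bounded primitives with maximal regularity. The range of Morrey exponents is sharp, and the primitives are continuous when the data are limits of test forms. The same construction solves the Bourgain--Brezis problem in the critical Besov and Triebel--Lizorkin spaces, for all $1<p<\infty$ and $1\le q\le\infty$, for Rumin's complex on every Carnot group.
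\end{abstract}

\keywords{Heisenberg groups, Carnot groups, differential forms, Poincar\'e inequalities, Morrey spaces}
\subjclass{58A10, 35R03, 26D15, 46E35}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problem}

A function on $\R^n$, $n\ge2$, whose gradient lies in $L^n$ may be unbounded. J.~Bourgain and H.~Brezis \cite{BB1,BB2} found that forms of higher degree behave better: \emph{a closed form $\omega\in L^n$ of degree $h\ge 2$ has a primitive $\phi$ such that}
$$
\|\phi\|_\infty+\|\nabla\phi\|_n\le C\|\omega\|_n .
$$
A.~Baldi, B.~Franchi and P.~Pansu \cite[Theorem 1]{BFP} obtained primitives in the space $\mc C_0$ of continuous forms vanishing at infinity, both on $\R^n$ and for Rumin's complex $(E_0^\bullet,d_c)$ on the Heisenberg group $\he$. Their data lie in $L^{Q/a}$, and their estimate concerns the uniform norm alone. Here $Q=n$ for $\R^n$ and $Q=2n+2$ for $\he$, and $a$ is the order of the differential on $(h-1)$-forms: $a=2$ on $\he$ when $h=n+1$, and $a=1$ otherwise.

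We shall estimate the derivatives of the primitive as well, and find how far the integrability of the data can be lowered. For $1\le p\le Q/a$, let $\mc M^p$ be the Morrey space with norm
$$
\|\omega\|_{\mc M^p}=\sup_{x,r}\ r^a\Big(\frac1{|B(x,r)|}\int_{B(x,r)}|\omega|^p\Big)^{1/p}.
$$
All these norms scale alike, and $\mc M^{Q/a}=L^{Q/a}\subset L^{Q/a,\infty}\subset\mc M^p$ for $p<Q/a$. Set
$$
p_h=\begin{cases}
n-h+1&\text{on }\R^n,\\
2n+3-h&\text{on }\he,\ h\le n,\\
(n+2)/2&\text{on }\he,\ h=n+1,\\
2n+2-h&\text{on }\he,\ h\ge n+2.
\end{cases}
$$
On $\he$, forms are Rumin forms and $\nabla$ is the horizontal gradient.

\begin{stheorem}\label{A}
Let $\G=\R^n$ or $\he$, and let $2\le h\le\dim\G$.
\begin{itemize}
\item[i)] Let $Y$ be a Morrey space $\mc M^p$ with $p_h<p\le Q/a$, or a Lorentz space $L^{Q/a,r}$ with $1\le r\le\infty$. Every closed $h$-form $\omega\in Y$ has a primitive $\phi$ such that
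$$
\|\phi\|_{\infty}+\|\nabla^a\phi\|_Y\le C\|\omega\|_Y .
$$
If $\omega$ is a limit in $Y$ of test forms, then $\phi$ can also be taken in $\mc C_0$.
\item[ii)] If $h<\dim\G$, there is a compactly supported closed $h$-form which is a limit of test forms in $\mc M^{p_h}$ and has no locally bounded primitive.
\end{itemize}
\end{stheorem}

In top degree $p_h=1$, so every exponent $p>1$ is settled in every degree. The choice $Y=L^{Q/a}$ contains \cite[Theorem 1]{BFP}. The number $ap_h$ is a codimension: the obstruction comes from $(h-1)$-dimensional cycles of Hausdorff dimension $Q-ap_h$.

Bourgain and Brezis asked whether their theorem persists in other critical spaces \cite[Open Problem 2]{BB2}. The next statement answers this on the whole Besov and Triebel--Lizorkin scale.

\begin{stheorem}\label{B}
Let $\G=\R^n$ or $\he$, $2\le h\le\dim\G$, $1<p<\infty$ and $1\le q\le\infty$. Let $X^s$ stand for $\dot B^s_{p,q}$ or $\dot F^s_{p,q}$. Every closed $h$-form $\omega\in X^{Q/p-a}$ has a primitive $\phi$ such that
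$$
\|\phi\|_\infty+\|\phi\|_{X^{Q/p}}\le C\|\omega\|_{X^{Q/p-a}} .
$$
If $q<\infty$, then $\phi$ can also be taken in $\mc C_0$.
\end{stheorem}

Theorem \ref{B} extends to all Carnot groups and to a large class of operators. Section \ref{statements} gives the precise statements.

On $\R^n$, the following cases of the estimate in Theorem \ref{B} were known. P.~Bousquet, E.~Russ, Y.~Wang and P.-L.~Yung \cite{BRWY} treated $\dot F^{n/p}_{p,q}$ for $p>n-h+1$ and $1<q<\infty$. D.~Ars\'enio \cite{A1,A2} reached all degrees, for Besov spaces with $q\le p\le2$ and Triebel--Lizorkin spaces with $p\le q\le 2$. The preprint \cite{D} treats $\dot F^{n/p}_{p,2}$ for all $1<p<\infty$. On stratified groups, Wang and Yung \cite{WY} proved the first order approximation lemma of Bourgain and Brezis and applied it to $\bar\partial_b$. Theorem \ref{B} settles the part of \cite[Open Problems 1.3 and 1.4]{BRWY} that concerns Hodge systems, with Rumin's complex on $\he$. We do not address the scalar approximation theorem of that paper.

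As for Theorem \ref{A}, bounded primitives for data in $L^{n,\infty}(\R^n)$, without derivative estimates, follow by duality from F.~Hernandez and D.~Spector \cite{HS} or from D.~Stolyarov \cite{S1}. The latter also covers Besov data with $q=\infty$. The closest results we know in the Morrey range are the Euclidean trace inequalities of \cite{RSS,SS} for divergence-free measures, which correspond to $h=2$.

\medskip
\textbf{Question}. What is the sharp Morrey exponent on a general Carnot group?

\subsection{The method}

The primitive is built one scale at a time. A linear homotopy gives a first primitive $\sum_k\phi_k$, where $\phi_k$ lives at scale $2^{-k}$. We add the $\phi_k$ from coarse to fine. On certain balls, we also subtract a small exact form that points in the direction $e$ of the current partial sum, and hence shortens it.

A compactly supported exact form has mean zero, so it must lengthen the sum somewhere else. By the Hahn--Banach theorem, this loss can be kept below $\eps(1+|x|)^{-\sigma}$ as soon as no cycle $\mu e$, with $e$ constant and $\mu\ge0$, grows more slowly than a $\sigma$-dimensional one. The loss is then paid for by the shortening done at coarser scales. For Theorem \ref{B} any $\sigma>0$ will do. Theorem \ref{A} needs the best $\sigma$, and the second order operator of Rumin's complex requires a separate argument.

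Damping at successive scales, and the reduction of a sum over selected scales to its largest term, go back to \cite{BB1,BB2}, where the damping is multiplicative. The idea that nonnegative measures with constant direction govern such problems is that of Stolyarov's work \cite{S1,S2} on the dual $L^1$ inequalities. Here these measures are used to produce the damping terms themselves.

\subsection{Organization of the paper}

Sections \ref{groups} and \ref{rumin} contain the linear tools, and Section \ref{statements} the statements for Carnot groups. The Liouville theorems are proved in Section \ref{liouville}. Section \ref{damping} is the core of the paper. It is applied to Morrey and Lorentz spaces in Section \ref{morrey}, and to Besov and Triebel--Lizorkin spaces in Section \ref{besov}. Section \ref{sharp} gives the counterexample, and a negative answer to the question of \cite{BFP} on moduli of continuity.

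\section{Carnot groups}\label{groups}

\subsection{Notation}

We refer to \cite{FS,BLU} for background. Let $\G$ be a Carnot group, with unit $0$, dilations $\delta_r$ and homogeneous dimension $Q$. Balls refer to the Carnot--Carath\'eodory distance $|x^{-1}y|$. We write $\nabla$ for the left-invariant horizontal gradient and $\mc L$ for the nonnegative sub-Laplacian. We set
$$
f*g(x)=\int f(y)g(y^{-1}x)\,dy,\qquad g_{(k)}=2^{kQ}g\circ\delta_{2^k}.
$$
The uncentred maximal operator is $M$, and $M_tf=(M|f|^t)^{1/t}$. Test functions form the space $\mc D$, and Schwartz functions the space $\mc S$. The subspace $\mc S_\infty\subset\mc S$ consists of the functions whose moments all vanish. Its dual is the space $\mc S'/\mc P$ of tempered distributions modulo polynomials.

Taylor's formula gives the usual almost orthogonality estimate (see \cite{FS,FM}): if $f\in\mc S$ and $g\in\mc S_\infty$, then for every $L$
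\begin{equation}\label{ao}
2^{Lj}f*g_{(j)}\ \text{ and }\ 2^{Lj}g_{(j)}*f,\quad j\ge0,\quad\text{are bounded in }\mc S,
\end{equation}
uniformly for $f,g$ in bounded sets. Put $\Theta(x)=(1+|x|)^{-Q-1}$. Using \eqref{ao} twice, we get for $f,g,g'\in\mc S_\infty$
\begin{equation}\label{ao3}
|f_{(j)}*g_{(k)}*g'_{(l)}|\le C_L2^{-L(|j-k|+|k-l|)}\Theta_{(j)} .
\end{equation}

\subsection{Besov and Triebel--Lizorkin spaces}

Fix $\vartheta\in C_c^\infty(0,\infty)$ with $\sum_k\vartheta(4^{-k}\cdot)=1$, and let $\Delta_k=\vartheta(4^{-k}\mc L)$. There are $\Psi,\tilde\Psi\in\mc S_\infty$ such that
$$
\Delta_kf=f*\Psi_{(k)}=(\Delta_kf)*\tilde\Psi_{(k)},
$$
and $f=\sum_k\Delta_kf$ in $\mc S'/\mc P$. Let $1<p<\infty$ and $1\le q\le\infty$. Write $\mathbf X=\ell^q(L^p)$ in the Besov case and $\mathbf X=L^p(\ell^q)$ in the Triebel--Lizorkin case. The Banach space $X^s\subset\mc S'/\mc P$ is defined by the norm $\|(2^{ks}\Delta_kf)_k\|_{\mathbf X}$; see \cite{FM,Hu}. Equations in these spaces hold modulo polynomials.

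A bounded sequence in $X^s$ has a subsequence converging in $\mc S'/\mc P$, and the norm is lower semicontinuous for this convergence. If $q<\infty$, then $\sum_{|k|\le m}\Delta_kf\to f$ in norm. The map $(F_k)\mapsto(F_k*\Theta_{(k)})$ is bounded on $\mathbf X$. For $L^p(\ell^q)$, this follows from the maximal theorem if $q=\infty$, from duality if $q=1$, and from interpolation otherwise.

\begin{lemma}\label{spaces}
\begin{itemize}
\item[i)] If $g\in\mc S_\infty$ and $b,s\in\R$, then $f\mapsto\sum_k2^{kb}f*g_{(k)}$ is bounded from $X^s$ to $X^{s-b}$. So is every left-invariant differential operator which is homogeneous of order $b$.
\item[ii)] Let $L$ be an integer and $0<s<2L$. If finitely many smooth functions $f_k$ satisfy $|f_k|+4^{-kL}|\mc L^Lf_k|\le2^{-ks}G_k$, then $\|\sum f_k\|_{X^s}\le C\|(G_k)\|_{\mathbf X}$.
\end{itemize}
\end{lemma}

\begin{proof}
For i), insert $f=\sum_j(\Delta_jf)*\tilde\Psi_{(j)}$, apply $\Delta_l$, and use \eqref{ao3}. A differential operator $P$ corresponds to $g=P\Psi$. For ii), write $\Delta_l=\vartheta_1(4^{-l}\mc L)(4^{-l}\mc L)^L$ when $l>k$. This gives
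$$
2^{ls}|\Delta_lf_k|\le C2^{(l-k)s}\min(1,4^{(k-l)L})\,G_k*\Theta_{(l)},
$$
and it remains to sum over $k$.
\end{proof}

\section{Rumin's complex and a smoothing homotopy}\label{rumin}

We use the following properties of Rumin's complex \cite{R1,R2,BFTT}. Forms are identified with their coefficients in a left-invariant orthonormal frame.

\begin{itemize}
\item There is an orthogonal splitting $E_0^j=\bigoplus_vE_0^{j,v}$, where a constant form $e$ of \emph{weight} $v$ satisfies $\delta_r^*e=r^ve$. The block of $d_c$ from weight $v$ to weight $v'$ vanishes unless $v'>v$. It is then left-invariant and homogeneous of order $v'-v$. In particular, constant forms are closed.
\item There are chain maps $\iota$ from Rumin's complex to de Rham's, and $\pi$ in the other direction, with $\pi\iota=\mathrm{Id}$. Both are left-invariant differential operators commuting with $\delta_r^*$. Hence smooth closed Rumin forms of positive degree are exact.
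\item The Hodge operator $\star$ preserves $E_0^\bullet$, and $d_c^*=\pm\star d_c\star$.
\end{itemize}

On $\R^n$ this is de Rham's complex. On $\he$, let $\mf h_1$ be the span of the horizontal fields $X_i,Y_i$, with $[X_i,Y_i]=T$. Let $\theta$ be the contact form and $\Omega=d\theta=-\sum dx_i\wedge dy_i$, so that $[v,v']=-\Omega(v,v')T$ on $\mf h_1$. Let $d_H$ be the horizontal part of $d$.

\begin{itemize}
\item For $j\le n$, $E_0^j$ consists of the horizontal forms orthogonal to all multiples of $\Omega$, and has weight $j$. Its fibre is an irreducible representation of the symplectic group. For $j=n$, these forms satisfy $\Omega\wedge\alpha=0$.
\item For $j>n$, $E_0^j$ consists of the forms with $\theta\wedge\alpha=\Omega\wedge\alpha=0$, and has weight $j+1$.
\item In degree $j<n$, $d_c\alpha$ is $d_H\alpha$ modulo multiples of $\Omega$. In degree $j>n$, $d_c=d$. In degree $n$, $d_c\alpha=d(\alpha+\theta\wedge\alpha')$, where $\alpha'$ is the unique horizontal form that makes the result divisible by $\theta$.
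\end{itemize}

Thus, on $\R^n$ and $\he$, the space $E_0^{h-1}$ has a single weight $w$, the space $E_0^h$ has weight $w+a$, and
\begin{equation}\label{ph}
p_h=(Q-w)/a.
\end{equation}

The next lemma is de Rham's regularization, performed with right translations.

\begin{lemma}\label{homotopy}
On any Carnot group there are operators $S_k,K_k$, $k\in\mathbb Z$, on tempered Rumin forms such that
$$
d_cS_k=S_kd_c,\qquad S_{k+1}-S_k=d_cK_k+K_kd_c .
$$
Their blocks from weight $v'$ to weight $v$ have the form $f\mapsto2^{k(v-v')}f*g_{(k)}$, with matrices $g\in\mc S$ independent of $k$. Moreover, $S_k\alpha\to\alpha$ in $\mc S'$ as $k\to+\infty$, and $S_k\alpha\to0$ in $\mc S'/\mc P$ as $k\to-\infty$. Either of the following can be arranged:
\begin{itemize}
\item[a)] all the $g$ are supported in $B(0,1)$, and $S_k\alpha\to\alpha$ in $\mc D$ for test forms $\alpha$;
\item[b)] the kernels of $K_k$ belong to $\mc S_\infty$.
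\end{itemize}
\end{lemma}

\begin{proof}
Let $R_yx=xy$. For $f\in\mc S$, define $\rho(f)=\int f(y)R_y^*\,dy$ on de Rham forms. This operator commutes with $d$. In a left-invariant frame, $R_y^*\alpha(x)=P(y)\alpha(xy)$ with a polynomial matrix $P$. So $\rho(f)$ is convolution with $y\mapsto(fP)(y^{-1})$. Also $\rho(f_{(k)})=\delta_{2^k}^*\rho(f)\delta_{2^{-k}}^*$.

Take $\varphi\in\mc S$ with integral $1$. In case a), take it supported in $B(0,1)$. In case b), require that its moments of positive degree vanish. Let $(W_i)$ be a basis of left-invariant fields, homogeneous of degrees $d_i$. The generator of the dilations is $\sum P_iW_i$, where the $P_i$ are polynomials vanishing at $0$. Differentiating $r^Q\varphi\circ\delta_r$ in $r$ gives
$$
\varphi_{(1)}-\varphi=\sum_iW_if_i,\qquad f_i=\int_1^2r^{Q-1-d_i}(P_i\varphi)\circ\delta_r\,dr .
$$
The $f_i$ are supported in $B(0,1)$ in case a), and lie in $\mc S_\infty$ in case b). The flow of $W_i$ consists of right translations. Integration by parts and Cartan's formula therefore give
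$$
\rho(W_if_i)=-\rho(f_i)(d\,i_{W_i}+i_{W_i}d).
$$
Set $S_k=\pi\rho(\varphi_{(k)})\iota$, $K_0=-\pi\sum_i\rho(f_i)\,i_{W_i}\iota$ and $K_k=\delta_{2^k}^*K_0\delta_{2^{-k}}^*$. The identities follow. Composition with $\pi$ and $\iota$ applies left- and right-invariant derivatives to the kernels, and this preserves a) and b). Finally, $\rho(\varphi_{(k)})$ is an approximate identity as $k\to+\infty$, and the limit as $k\to-\infty$ follows from \eqref{ao}.
\end{proof}

\section{Poincar\'e inequalities in Carnot groups}\label{statements}

In this section $\G$ is any Carnot group, $1<p<\infty$, $1\le q\le\infty$, and $X^s$ is $\dot B^s_{p,q}$ or $\dot F^s_{p,q}$. Let $\mc X_w$ be the space of Rumin forms whose component of weight $v$ lies in $X^{Q/p+w-v}$ for each $v$. By Lemma \ref{spaces}, $d_c$ is bounded on $\mc X_w$. The component $\phi_w$ of weight $w$ is the only one for which a uniform bound is compatible with scaling.

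\begin{theorem}\label{carnot}
Let $2\le h\le\dim\G$, and let $\omega$ be a closed Rumin $h$-form.
\begin{itemize}
\item[i)] If $w$ is a weight of $E_0^{h-1}$ and $\omega\in\mc X_w$, then $\omega$ has a primitive with
$$
\|\phi_w\|_\infty+\|\phi\|_{\mc X_w}\le C\|\omega\|_{\mc X_w}.
$$
\item[ii)] If $w_-\le w_+$ are the extreme weights of $E_0^{h-1}$ and $\omega\in\mc X_{w_-}\cap\mc X_{w_+}$, then $\omega$ has a primitive with
$$
\|\phi\|_\infty\le C\big(\|\omega\|_{\mc X_{w_-}}+\|\omega\|_{\mc X_{w_+}}\big).
$$
\end{itemize}
If $q<\infty$, one can also take $\phi_w\in\mc C_0$ in i) and $\phi\in\mc C_0$ in ii).
\end{theorem}

Theorem \ref{B} is statement i) for $\R^n$ and $\he$. We shall deduce Theorem \ref{carnot} from a result that involves no complex. Let $U=\bigoplus U_i$ and $V$ be finite-dimensional Euclidean spaces. Consider an operator
\begin{equation}\label{op}
Au=\sum_iA_iu_i,
\end{equation}
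where $A_i$ is a left-invariant differential operator from $U_i$-valued to $V$-valued functions, homogeneous of order $a_i\ge1$.

\begin{theorem}\label{general}
Assume that every constant $e\in V$ equals $Au$ for some smooth $u$. Then every $f\in X^{Q/p}(\G,V)$ can be written $f=\psi+Au$ with
$$
\|\psi\|_\infty+\sum_i\|u_i\|_{X^{Q/p+a_i}}\le C\|f\|_{X^{Q/p}} .
$$
If $q<\infty$, one can also take $\psi\in\mc C_0$.
\end{theorem}

For a homogeneous operator on $\R^n$, the assumption says that the formal adjoint $A^*$ is cocanceling in the sense of J.~Van Schaftingen \cite{VS}.

\section{Liouville theorems for cycles with constant direction}\label{liouville}

\begin{definition}
Let $\sigma>0$ and $\varrho(x)=(1+|x|)^{-\sigma}$. An operator $A$ as in \eqref{op} has property $L(\sigma)$ if, for each unit vector $e\in V$, the only smooth function $\mu\ge0$ with $A^*(\mu e)=0$ and $\int\varrho\mu<\infty$ is $\mu=0$.
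\end{definition}

\begin{lemma}\label{hole}
Under the assumption of Theorem \ref{general}, $A$ has property $L(\sigma)$ for some $\sigma>0$.
\end{lemma}

\begin{proof}
This is Widman's hole-filling argument. Choose $u_e$, linear in $e$, with $Au_e=e$. Let $\chi\in\mc D(B(0,2))$ equal $1$ on $B(0,1)$. For $|e|=1$, the function $g=\scal{A(\chi u_e)}{e}$ equals $1$ on $B(0,1)$, and $|g|\le C$ uniformly in $e$. The equation $A^*(\mu e)=0$ is invariant under dilations, so $\int g\,\mu\circ\delta_r=0$. Hence
$$
\int_{B(0,2r)}\mu\ge\Big(1+\frac1C\Big)\int_{B(0,r)}\mu\qquad\text{for all }r>0 .
$$
Any $\sigma>0$ with $2^\sigma<1+1/C$ works.
\end{proof}

\begin{proposition}\label{sharpL}
Let $\G=\R^n$ or $\he$, let $2\le h\le\dim\G$, and let $w$ be the weight of $E_0^{h-1}$. Then $d_c:E_0^{h-2}\to E_0^{h-1}$ has property $L(w)$.
\end{proposition}

\begin{proof}
The equation reads $d_c(\mu\beta)=0$, where $\beta=\star e$ is a nonzero constant Rumin form of degree $j=\dim\G-h+1$. Let $\mc N$ be the span of the values of $d_H\mu$ (of $d\mu$ on $\R^n$). Its annihilator $\mf a$ is the space of left-invariant horizontal fields $v$ with $v\mu=0$.

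The function $\mu$ is constant on the cosets $xH$ of the subgroup $H$ generated by $\exp\mf a$. If $H$ has homogeneous dimension at least $w$, then $\int_H\varrho(xy)\,dy=\infty$ for every $x$. Integration over $\G/H$ then gives $\mu=0$. We check this condition when $d_c$ has order one on $j$-forms; for $\R^n$, compare \cite{AR}. We use the fact that a nonzero $j$-covector is annihilated, under the wedge product, by at most $j$ independent $1$-covectors.

\medskip\noindent\textbf{Case 1: $\R^n$, or $\he$ with $j>n$.}
On $\R^n$, we have $d\mu\wedge\beta=0$, so $\dim\mf a\ge n-j=w$. On $\he$, write $\beta=\theta\wedge\beta'$ with $\beta'$ horizontal. Then $d_H\mu\wedge\beta'=0$, so $\dim\mf a\ge2n-(j-1)=w$.

\medskip
In the remaining cases $j\le n$, and $\beta$ has nonzero restriction to some Lagrangian subspace of $\mf h_1$. Indeed, the elements of $E_0^j$ that vanish on all Lagrangians form a proper subrepresentation, which must be zero.

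\medskip\noindent\textbf{Case 2: $\he$ with $j<n$.}
Now $\xi\wedge\beta$ is a multiple of $\Omega$ for all $\xi\in\mc N$. Suppose that $\mc N$ has a subspace $\mc N'$ of dimension $j+1\le n$. Every subspace of dimension at most $n$ meets some Lagrangian trivially, so $\mc N'$ restricts injectively to some Lagrangian $L$. This condition and the condition $\beta|_L\ne0$ are then both open and dense in the Lagrangian Grassmannian, by analyticity. For $L$ satisfying both, we have $\xi|_L\wedge\beta|_L=0$ for all $\xi\in\mc N'$, a contradiction.

Hence $\dim\mf a\ge2n-j>n$. So $\mf a$ is not isotropic, and $H$ contains the centre. Its homogeneous dimension is at least $2n-j+2=w$.

\medskip\noindent\textbf{Case 3: $\he$ with $j=n$}, so that $w=n+2$.

\smallskip\noindent\emph{Step 1: the equation.}
Define a horizontal field $Z$ by $i_Z\Omega=-d_H\mu$, and view it as a map $\he\to\mf h_1$. For each $x$, let $\Gamma_x$ be the endomorphism $v\mapsto(vZ)(x)$ of $\mf h_1$. Thus
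\begin{equation}\label{hess}
\Omega(\Gamma_xv,v')=-vv'\mu(x).
\end{equation}
Endomorphisms act on forms by $(\Gamma\cdot\alpha)(v_1,\dots,v_j)=\sum_i\alpha(v_1,\dots,\Gamma v_i,\dots,v_j)$. Contracting $\Omega\wedge\beta=0$ with $Z$ gives $\Omega\wedge i_Z\beta=d_H\mu\wedge\beta$. Therefore
$$
d_c(\mu\beta)=d(\mu\beta-\theta\wedge i_Z\beta)=\theta\wedge(T\mu\,\beta+\Gamma_x\cdot\beta).
$$
Together with \eqref{hess} and the commutation relations, this shows that $\Gamma=\Gamma_x$ and $\tau=T\mu(x)$ satisfy
\begin{equation}\label{alg}
\Gamma\cdot\Omega=\tau\Omega,\qquad\Gamma\cdot\beta=-\tau\beta,\qquad\Gamma\mf h_1\subset\mf a^\perp .
\end{equation}
Here $\perp$ refers to $\Omega$.

\smallskip\noindent\emph{Step 2: $T\mu=0$.}
This is clear unless $\mf a$ is isotropic, so assume that it is. The endomorphisms that satisfy \eqref{alg} for some $\tau=\tau(\Gamma)$ form a Lie algebra $\mf s$, and $\tau$ vanishes on commutators. We show that $\tau=0$ on $\mf s$.

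By \eqref{alg}, an element $\Gamma\in\mf s$ acts as $0$ on $\mf h_1/\mf a^\perp$ and as $\tau$ on $\mf a$. On the symplectic space $F=\mf a^\perp/\mf a$ it acts as $\tau/2+\Gamma^\flat$, where $\Gamma\mapsto\Gamma^\flat$ is a homomorphism to $\mf{sp}(F)$. Suppose that $\Gamma^\flat$ has purely imaginary spectrum. Then every eigenvalue of $\Gamma$ has real part $0$, $\tau/2$ or $\tau$. But $-\tau$ is a sum of $n$ such eigenvalues, because $\Gamma\cdot\beta=-\tau\beta$. Hence
\begin{equation}\label{imag}
\tau(\Gamma)=0\quad\text{whenever $\Gamma^\flat$ has purely imaginary spectrum.}
\end{equation}
In particular, we may assume $F\ne0$.

We claim that the quadratic form $\Omega(\Gamma v,v)$ is positive definite on $F$ for some $\Gamma=\Gamma_+\in\mf s$. If not, we separate the linear space of these forms from the open cone of positive definite forms. This gives $v_1,\dots,v_l\in\mf a^\perp$, with $l\ge1$, independent modulo $\mf a$, such that $\sum\Omega(\Gamma v_i,v_i)=0$ for all $\Gamma\in\mf s$. By \eqref{hess}, $\sum v_i^2\mu=0$. A nonnegative harmonic function for a sub-Laplacian on a Carnot group is constant \cite[Section 5.8]{BLU}. Apply this on each coset of the subgroup generated by the $v_i$. It gives $v_i\in\mf a$, a contradiction.

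An element of $\mf{sp}(F)$ that commutes with $\Gamma_+^\flat$ is skew for this definite form. It is therefore semisimple with imaginary spectrum. In particular, $\mathrm{ad}\,\Gamma_+^\flat$ is semisimple, and $\mf s^\flat$ is the sum of its kernel and its image. So for each $\Gamma\in\mf s$ there is $\Gamma'\in\mf s$ such that $(\Gamma-[\Gamma_+,\Gamma'])^\flat$ commutes with $\Gamma_+^\flat$. By \eqref{imag}, $\tau(\Gamma)=0$.

\smallskip\noindent\emph{Step 3: conclusion.}
Now $\mu$ is a function of $z=(x,y)\in\R^{2n}$. Integrating out the central variable gives $\int(1+|z|)^{-n}\mu\,dz<\infty$. By dominated convergence,
\begin{equation}\label{small}
R^{-n}\int_{|z|<R}\mu\,dz\to0\qquad\text{as }R\to\infty .
\end{equation}
After a linear symplectic change of variables, $\beta(X_1,\dots,X_n)\ne0$. We have $Z=\sum(\partial_{y_i}\mu\,X_i-\partial_{x_i}\mu\,Y_i)$. Evaluate the equation $\Gamma\cdot\beta=0$ on $(X_1,\dots,X_n)$ with $X_i$ replaced by $Y_l$. It expresses $\partial_{y_i}\partial_{y_l}\mu$ as a constant linear combination of second derivatives that each contain some $\partial_{x}$. By iteration, every $y$-derivative of $\mu$ is a combination of derivatives of order at most one in $y$.

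Let $\chi\ge0$ be a test function on $\{|x|<2\}$, equal to $1$ for $|x|\le1$. Set $\bar\mu(y)=\int\chi(x)\mu(x,y)\,dx$, and integrate by parts in $x$. On $\{|y|<2\}$, each derivative $\partial^\alpha\bar\mu$ has the form $g_0+\sum\partial_{y_i}g_i$ with $\|g_i\|_1\le C_\alpha\int_{|z|<3}\mu$. Sobolev's embedding yields $\sup_{|y|\le1}\bar\mu\le C\int_{|z|<3}\mu$. Apply this to the solution $\mu(R\,\cdot)$. Since $\mu\ge0$, we obtain for $r\le R$
$$
\int_{|z|<r}\mu\le C(r/R)^n\int_{|z|<3R}\mu .
$$
By \eqref{small}, $\mu=0$.
\end{proof}

\section{The damping argument}\label{damping}

Throughout this section, $\G$ is a Carnot group and $A$ has property $L(\sigma)$.

\subsection{Damping terms}

\begin{lemma}\label{damper}
For each $\eps>0$, there are $\eps'\in(0,1)$ and a finite set $\mc U_0\subset\mc D(\G,U)$ with the following property. For each unit vector $e\in V$, some $u\in\mc U_0$ satisfies
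\begin{equation}\label{damp}
\scal{Au}{e'}\ge\one_{B(0,4)}-\eps\varrho\quad\text{on }\G
\end{equation}
for all unit vectors $e'$ with $|e'-e|\le\eps'$.
\end{lemma}

\begin{proof}
Fix $e$. Consider the Banach space $\varrho\,\mc C_0(\G)$, with norm $\|g/\varrho\|_\infty$. In it, the functions $g$ such that $g\le\scal{Au}{e}$ for some $u\in\mc D(\G,U)$ form a convex cone.

Suppose that this cone is not dense. Then there is a nonzero Radon measure $\mu$, with $\int\varrho\,d|\mu|<\infty$, which is nonpositive on the cone. Taking $g\le0$ shows that $\mu\ge0$. Taking $g=\pm\scal{Au}{e}$ shows that $A^*(\mu e)=0$. If $J\ge0$ is a mollifier, the smooth function $J*\mu$ has the same properties, by left invariance. This contradicts $L(\sigma)$.

Approximating a compactly supported continuous majorant of $\one_{B(0,4)}$, we find $u$ with $\scal{Au}{e}\ge\one_{B(0,4)}-\eps\varrho/2$. Since $Au/\varrho$ is bounded, \eqref{damp} holds for $e'$ near $e$. Take a finite subcover of the unit sphere, and let $\eps'$ be smaller than its Lebesgue number.
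\end{proof}

\subsection{Selection of balls}

For each $k\in\mathbb Z$, choose a maximal $2^{-k}$-separated family of points $(x_I)_{I\in\mc T_k}$. For $I\in\mc T_k$, put $r_I=2^{-k}$ and $B_I=B(x_I,4r_I)$. At each level, the balls $B(x_I,r_I)$ cover $\G$, and no point lies in more than $\nu=\nu(\G)$ of the $B_I$.

Assign to $I$ a parent $I^1\in\mc T_{k-1}$ with $|x_I^{-1}x_{I^1}|<2r_I$. Let $I^j$ be the $j$-th ancestor, with $I^0=I$. The triangle inequality gives
\begin{equation}\label{nest}
B(x_I,2^{j+1}r_I)\subset B_{I^j},\qquad\text{and in particular}\quad B_I\subset B_{I^1}.
\end{equation}
For a function $b$ on $\G$, write $b[I](x)=b(\delta_{1/r_I}(x_I^{-1}x))$.

Fix $t\ge1$, $\kappa\ge0$ and $\eta>0$ such that
\begin{equation}\label{param}
\kappa+\eta t\le\sigma .
\end{equation}

\begin{definition}
A family of numbers $\lambda_I\ge0$ is \emph{regular} if
$$
\sum_{I:\,I^j=J}\lambda_I^t\le\nu\,2^{j\kappa}\lambda_J^t\qquad\text{for all $J$ and all $j\ge1$.}
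$$
An index $I$ is \emph{selected} if $\lambda_I\ge2^{-\eta j}\lambda_{I^j}$ for all $j\ge1$. The set of selected indices in $\mc T_k$ is $\mc F_k$.
\end{definition}

\begin{lemma}\label{average}
Let $\eta<s\le Q/t$ and $\kappa=Q-st$. For $0\le g\in L^t_{\rm loc}$, the family
\begin{equation}\label{lam}
\lambda_I=r_I^s\Big(\frac1{|B_I|}\int_{B_I}g^t\Big)^{1/t}
\end{equation}
is regular. For each $R\ge4$,
$$
\sum_k\sum_{I\in\mc F_k}r_I^{-s}\lambda_I\one_{B(x_I,Rr_I)}\le C_RM_tg .
$$
\end{lemma}

\begin{proof}
Regularity follows from \eqref{nest} and bounded overlap. Fix $x$ and a finite set of selected indices $J$ with $x\in B(x_J,Rr_J)$. Let $I$ be one of finest level, say $k$. Choose $j_0$ with $2^{j_0}\ge R+2$. If $J$ has level $k-j$, then $B_J\subset B_{I^{j+j_0}}$ by \eqref{nest}. Since $I$ is selected,
$$
\lambda_J\le C\lambda_{I^{j+j_0}}\le C2^{\eta j}\lambda_I .
$$
Hence $r_J^{-s}\lambda_J\le C2^{-(s-\eta)j}M_tg(x)$. Each level contributes a bounded number of indices $J$, so we can sum over $j$.
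\end{proof}

\subsection{The construction}

\begin{proposition}\label{core}
There are a finite set $\mc U\subset\mc D(\G,U)$ and a constant $C$, depending only on $\G,A,\sigma,t,\kappa,\eta$, with the following property. Let $(\lambda_I)$ be bounded and regular. Let $\phi_k$, $|k|\le m$, be smooth $V$-valued functions such that
\begin{equation}\label{major}
|\phi_k|+2^{-k}|\nabla\phi_k|\le\lambda_I\quad\text{on }B(x_I,r_I),\qquad I\in\mc T_k .
\end{equation}
Then one can choose $u^I\in\mc U$ so that
\begin{equation}\label{psi}
\psi=\sum_{|k|\le m}\Big(\phi_k-\sum_{I\in\mc F_k}\lambda_I\,(Au^I)[I]\Big)
\end{equation}
satisfies $\|\psi\|_\infty\le C\sup_I\lambda_I$. If $\lambda_I\to0$ as $x_I\to\infty$ at each fixed level, then $\psi\in\mc C_0$.
\end{proposition}

\begin{proof}
The last assertion follows from \eqref{major} and bounded overlap. By homogeneity we may assume that $\sup\lambda_I=1$. Put
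$$
\Lambda_I=\sup_{j\ge0}2^{-\eta j}\lambda_{I^j},\qquad
R_k(x)=\max\{\Lambda_I:\ I\in\mc T_k,\ x\in B_I\}.
$$
Then $|\phi_k|\le R_k\le1$ and $\Lambda_I\ge2^{-\eta j}\Lambda_{I^j}$. If $I$ is selected, then $\Lambda_I=\lambda_I$. Otherwise $\Lambda_I=2^{-\eta}\Lambda_{I^1}$.

\medskip\noindent\textbf{Step 1: gain and loss.}
Consider an index that realizes $R_k(x)$, and distinguish whether it is selected or not. Since $B_I\subset B_{I^1}$, in both cases
\begin{equation}\label{gain}
\sum_{I\in\mc F_k}\lambda_I\one_{B_I}\ge R_k-2^{-\eta}R_{k-1}.
\end{equation}

Next let $J\in\mc T_{k-j}$, $j\ge1$. Its selected descendants $I\in\mc F_k$ satisfy $\lambda_I\ge2^{-\eta j}\Lambda_J$. If $\Lambda_J>0$, regularity and \eqref{param} give
$$
\sum_{I\in\mc F_k,\,I^j=J}\lambda_I\le(2^{-\eta j}\Lambda_J)^{1-t}\,\nu2^{j\kappa}\Lambda_J^t\le\nu2^{j(\sigma-\eta)}\Lambda_J .
$$
If $\Lambda_J=0$, the sum vanishes. Now $\varrho\le\sum_{j\ge1}2^{-(j-1)\sigma}\one_{B(0,2^{j+1})}$. By \eqref{nest}, with $C_1=2^\sigma\nu^2$,
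\begin{equation}\label{loss}
\sum_{I\in\mc F_k}\lambda_I\,\varrho[I]\le C_1\sum_{j\ge1}2^{-\eta j}R_{k-j}.
\end{equation}

\medskip\noindent\textbf{Step 2: choice of the $u^I$.}
Let $c=(1-2^{-\eta})/2$, and choose $\eps>0$ with $\eps C_1\sum_{j\ge1}2^{-\eta j}\le c$. Take $\mc U_0$ and $\eps'$ from Lemma \ref{damper}, and set $\mc U=c^{-1}\mc U_0$. Starting from $\psi_{-m-1}=0$, define
$$
\psi_k=\psi_{k-1}+\phi_k-\sum_{I\in\mc F_k}\lambda_I(Au^I)[I].
$$
Here $cu^I$ is the element of $\mc U_0$ associated with $e_I=\psi_{k-1}(x_I)/|\psi_{k-1}(x_I)|$. If $\psi_{k-1}(x_I)=0$, any unit vector $e_I$ will do. Then $\psi=\psi_m$.

Since $\mc U$ is finite, the supports of the $u^I[I]$ have bounded overlap at each level. Hence $|\psi_k-\psi_{k-1}|\le C$ and $|\nabla\psi_k|\le C2^k$, uniformly in $k$ and $m$. It follows that
$$
|\psi_k(x)-\psi_{k-1}(x_I)|\le C_2\qquad\text{for }I\in\mc F_k,\ x\in\operatorname{supp}u^I[I].
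$$

\medskip\noindent\textbf{Step 3: the uniform bound.}
Set $C_3=2C_2/\eps'$. Suppose that $|\psi_k(x)|>C_3$, and let $e=\psi_k(x)/|\psi_k(x)|$. If $I\in\mc F_k$ and $x\in\operatorname{supp}u^I[I]$, then $|e-e_I|\le\eps'$. By \eqref{damp},
$$
c\,\scal{(Au^I)[I](x)}{e}\ge\one_{B_I}(x)-\eps\varrho[I](x).
$$
This also holds for the other $I\in\mc F_k$, because the left side is then zero both for $e$ and for $e_I$. Using \eqref{gain} and \eqref{loss}, we get at the point $x$
\begin{equation}\label{incr}
\begin{split}
|\psi_k|-|\psi_{k-1}|&\le\scal{\psi_k-\psi_{k-1}}{e}\\
&\le R_k-\frac1c\Big(R_k-2^{-\eta}R_{k-1}-\eps C_1\sum_{j\ge1}2^{-\eta j}R_{k-j}\Big).
\end{split}
\end{equation}

Fix $x$, and let $k_0\le m$ be the last index with $|\psi_{k_0}(x)|\le C_3$. Put $\Sigma=\sum_{k_0<k\le m}R_k(x)$. Since $0\le R_k\le1$, we have $\sum_{k_0<k\le m}R_{k-j}(x)\le\Sigma+j$. Summing \eqref{incr} over $k_0<k\le m$ gives
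$$
|\psi_m(x)|\le C_3+\Sigma-\frac{1-2^{-\eta}-c}{c}\,\Sigma+\frac1c\Big(1+\eps C_1\sum_{j\ge1}j2^{-\eta j}\Big).
$$
The two terms containing $\Sigma$ cancel, by the choice of $c$.
\end{proof}

\section{Proof of Theorem \ref{A}--i): Morrey and Lorentz data}\label{morrey}

If $Y$ is a Lorentz space, fix any $p\in(p_h,Q/a)$. In all cases, $Y\subset\mc M^p$. Choose $t\in(p_h,p)$. We use the operator $A=d_c:E_0^{h-2}\to E_0^{h-1}$, with $\sigma=w$ by Proposition \ref{sharpL}. Put $s=a$ and $\kappa=Q-at$. By \eqref{ph}, $0\le\kappa<w$, so \eqref{param} holds for some $\eta\in(0,a)$.

\medskip\noindent\textbf{Step 1: finitely many scales.}
Take $S_k,K_k$ from Lemma \ref{homotopy}--a), and set $\phi_k=K_k\omega=2^{-ka}\omega*g_{(k)}$. Define $\lambda_I$ by applying \eqref{lam} to a large constant multiple of $|\omega|$. Then \eqref{major} holds, and $\sup\lambda_I\le C\|\omega\|_Y$. Let $\psi^m$ be the form \eqref{psi}. Each $(d_cu^I)[I]$ is closed, by the homogeneity of $d_c$. Hence
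\begin{equation}\label{trunc}
d_c\psi^m=(S_{m+1}-S_{-m})\omega,\qquad\|\psi^m\|_\infty\le C\|\omega\|_Y .
\end{equation}
By Lemma \ref{average},
$$
|\nabla^a\psi^m|\le\Big|\sum_{|k|\le m}\omega*(\nabla^ag)_{(k)}\Big|+CM_t\omega .
$$

The test function $\nabla^ag$ has mean zero. So the first term is a Calder\'on--Zygmund operator applied to $\omega$, bounded on $L^b$ for $1<b<\infty$, uniformly in $m$ \cite[Chapter XIII, \S5]{Stein}. The operator $M_t$ is bounded on $L^b$ for $b>t$. By interpolation, both are bounded on $L^{Q/a,r}$.

Both are also bounded on $\mc M^p$. Indeed, let $B$ be a ball of radius $r$. The $L^p$ bound handles $\omega\one_{2B}$. The rest of $\omega$ contributes on $B$ at most
$$
C\sum_{j\ge1}\Big(\frac1{|2^jB|}\int_{2^jB}|\omega|^p\Big)^{1/p}\le Cr^{-a}\|\omega\|_{\mc M^p}.
$$
Therefore
\begin{equation}\label{reg}
\|\nabla^a\psi^m\|_Y\le C\|\omega\|_Y .
\end{equation}

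\medskip\noindent\textbf{Step 2: bounded primitives.}
We have $S_{m+1}\omega\to\omega$ in the sense of distributions, and $|S_{-m}\omega|\le C2^{-ma}\|\omega\|_Y$. Let $\phi$ be a weak* limit in $L^\infty$ of a subsequence of $(\psi^m)$. Then $d_c\phi=\omega$. The bounds in \eqref{trunc} and \eqref{reg} pass to the limit by lower semicontinuity.

\medskip\noindent\textbf{Step 3: continuous primitives.}
Let $Y_0$ be the closure of the test forms in $Y$, and let $\omega\in Y_0$ be closed. Then $\lambda_I\to0$ at infinity on each level, so $\psi^m\in\mc C_0$.

The operators $S_k$ are dominated by $CM$, hence uniformly bounded on $Y$. They map test forms to test forms. For a test form $\alpha$, we have $S_m\alpha\to\alpha$ in $Y$ and $\|S_{-m}\alpha\|_Y\le C_\alpha2^{-m(Q-a)}\to0$. By density and \eqref{trunc}, $d_c\psi^m\to\omega$ in $Y_0$.

Thus, for large $m$, the form $\omega_1=\omega-d_c\psi^m$ is closed, lies in $Y_0$, and satisfies $\|\omega_1\|_Y\le\frac12\|\omega\|_Y$. Repeat the construction with $\omega_1$, and so on. By \eqref{trunc} and \eqref{reg}, the series of the resulting forms converges in $\mc C_0$, and its derivatives of order $a$ converge in $Y$. Its sum is the required primitive.\qed

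\section{Besov and Triebel--Lizorkin data: proof of Theorems \ref{general} and \ref{carnot}}\label{besov}

\begin{proof}[Proof of Theorem \ref{general}]
Take $\sigma$ from Lemma \ref{hole}. Put $s=Q/p$ and $\phi_k=\Delta_kf$. For $I\in\mc T_k$, let $c_I$ be the supremum of $|\phi_k|+2^{-k}|\nabla\phi_k|$ on $B(x_I,r_I)$. Since $\phi_k=\phi_k*\tilde\Psi_{(k)}$,
\begin{equation}\label{cI}
c_I\le C\inf_{B_I}\ |\phi_k|*\Theta_{(k)} .
\end{equation}
We shall choose $t$, $\kappa<\sigma$, a small $\eta\in(0,s)$ satisfying \eqref{param}, and a regular family $\lambda_I\ge c_I$. This family will tend to $0$ at infinity on each level. For each $R\ge4$, it will satisfy
\begin{equation}\label{Gk}
\sup_I\lambda_I+\|(G_k)\|_{\mathbf X}\le C_R\|f\|_{X^s},\qquad
G_k=2^{ks}\sum_{I\in\mc F_k}\lambda_I\one_{B(x_I,Rr_I)} .
\end{equation}

\smallskip\noindent\emph{Besov spaces.} Take $t=p$, $\kappa=\sigma/2$, and
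$$
\lambda_J^p=\sum_{j\ge0}2^{-j\kappa}\sum_{I:\,I^j=J}c_I^p .
$$
This family is regular and dominates $(c_I)$. By \eqref{cI}, $\|c\|_{\ell^p(\mc T_k)}\le C2^{ks}\|\phi_k\|_p$. Hence
$$
\|G_k\|_p\le C\|\lambda\|_{\ell^p(\mc T_k)}\le C\sum_{j\ge0}2^{-j\kappa/p}\,2^{(k+j)s}\|\phi_{k+j}\|_p ,
$$
and Young's inequality gives \eqref{Gk}.

\smallskip\noindent\emph{Triebel--Lizorkin spaces.} Take $t\in[1,p)$ so close to $p$ that $\kappa=Q-st<\sigma$. Define $\lambda_I$ by \eqref{lam} with $g=CM(\sup_k2^{ks}|\phi_k|)$, so that $\|g\|_p\le C\|f\|_{X^s}$. By \eqref{cI} and H\"older's inequality, $c_I\le\lambda_I\le C\|g\|_{L^p(B_I)}$. Lemma \ref{average} gives
$$
\Big\|\sum_kG_k\Big\|_p\le C\|M_tg\|_p\le C\|g\|_p .
$$
This proves \eqref{Gk} for every $q\ge1$.

\smallskip
In both cases, let $\psi^m\in\mc C_0$ be given by Proposition \ref{core}, and set
$$
u_i^m=\sum_{|k|\le m}\sum_{I\in\mc F_k}\lambda_Ir_I^{a_i}\,u_i^I[I].
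$$
By homogeneity, $\sum_{|k|\le m}\Delta_kf=\psi^m+Au^m$. Choose $R$ so that the elements of $\mc U$ are supported in $B(0,R)$. Then \eqref{Gk} and Lemma \ref{spaces}--ii), with $s+a_i$ in place of $s$, give
$$
\|\psi^m\|_\infty+\sum_i\|u^m_i\|_{X^{s+a_i}}\le C\|f\|_{X^s}.
$$
A weak limit along a subsequence is the required decomposition. If $q<\infty$, we instead choose $m$ with $\|f-\psi^m-Au^m\|_{X^s}\le\frac12\|f\|_{X^s}$, and iterate on the remainder. The resulting series converges uniformly, so $\psi\in\mc C_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{carnot}]
i) Take $S_k,K_k$ from Lemma \ref{homotopy}--b), and put $\phi^0=\sum_kK_k\omega$. Then $d_c\phi^0=\omega$. By Lemma \ref{spaces}--i), $\|\phi^0\|_{\mc X_w}\le C\|\omega\|_{\mc X_w}$.

Let $V=E_0^{h-1,w}$ and $U=\bigoplus_{v<w}E_0^{h-2,v}$, and let $Au$ be the component of weight $w$ of $d_cu$. This operator has the form \eqref{op}, with orders $w-v$. A constant $e\in V$ is closed and has positive degree. Hence it is exact, and lies in the range of $A$. Theorem \ref{general} gives $\phi^0_w=\psi+Au$ with $\|\psi\|_\infty+\|u\|_{\mc X_w}\le C\|\omega\|_{\mc X_w}$. The form $\phi=\phi^0-d_cu$ is a primitive of $\omega$ with $\phi_w=\psi$.

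ii) Let $\phi^\pm$ be the primitives given by i) for $w_\pm$. Since $S_0$ commutes with $d_c$, the form $\phi=S_0\phi^-+(1-S_0)\phi^+$ is a primitive. The contributions of $\phi^\pm_{w_\pm}$ are bounded, and lie in $\mc C_0$ if $q<\infty$.

Any other component $f$ belongs to $X^{Q/p+b}$, with $b<0$ for $\phi^-$ and $b>0$ for $\phi^+$. So $\Delta_kf\in\mc C_0$ and $\|\Delta_kf\|_\infty\le C2^{-kb}\|f\|_{X^{Q/p+b}}$. We have $1-S_0=\sum_{l\ge0}(S_{l+1}-S_l)$, and these differences have kernels in $\mc S_\infty$. By \eqref{ao}, for every $L$,
\begin{align*}
\|S_0\Delta_kf\|_\infty&\le C_L\min(1,2^{-Lk})\|\Delta_kf\|_\infty,\\
\|(1-S_0)\Delta_kf\|_\infty&\le C_L\min(1,2^{Lk})\|\Delta_kf\|_\infty .
\end{align*}
The contribution of $f$ is therefore a series that converges absolutely in $\mc C_0$, with the required bound.
\end{proof}

\section{Sharpness of the exponent: proof of Theorem \ref{A}--ii)}\label{sharp}

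Let $k=h-1$ and $p=p_h>1$, so that $ap=Q-w$.

\medskip\noindent\textbf{Step 1: a cycle.}
On $\R^n$, let $H$ be a coordinate $k$-plane. On $\he$, let $H$ be the subgroup whose Lie algebra is spanned by the first $k$ of the fields
$$
X_1,\dots,X_n,\ T,\ Y_1,\dots,Y_n .
$$
It has homogeneous dimension $w$. The wedge product $e$ of the $k$ dual covectors belongs to $E_0^k$, and restricts to a volume form on $H$.

For every test Rumin $(k-1)$-form $u$, Stokes' theorem gives $\int_Hd_cu=0$. Indeed, on $\he$ the forms $\theta$ and $\Omega$ vanish on $H$ if $k\le n$, and $d_cu$ is the differential of a compactly supported form if $k>n$. So the identity $\int\gamma\wedge\alpha=\int_H\alpha$, for test Rumin $k$-forms $\alpha$, defines a closed Rumin form $\gamma$ with measure coefficients.

By Lemma \ref{homotopy}--a), $\gamma=d_c\alpha_0$, where $\alpha_0$ is the sum of $\sum_{l\ge0}K_l\gamma$ and a smooth primitive of $S_0\gamma$. By Hodge duality, $d_c$ has order $a$ in this degree. Hence $\nabla^iK_l\gamma=O(2^{l(i-a)})$ in $L^1_{\rm loc}$, and $\nabla^i\alpha_0\in L^1_{\rm loc}$ for $i<a$. Multiplying $\alpha_0$ by a cut-off function, we obtain a compactly supported form $\alpha_1$. Its differential $d_c\alpha_1$ is a finite measure, equal to $\gamma$ on $B(0,2)$.

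\medskip\noindent\textbf{Step 2: the form $\omega$.}
Let $D(x)$ be the distance from $x$ to $H$. For all $x$ and all $r,r'>0$,
\begin{equation}\label{tube}
|\{D\le r'\}\cap B(x,r)|\le C(r')^{Q-w}r^w .
\end{equation}
This is trivial for $r'\ge r$. Otherwise, cover $H\cap B(x,2r)$ by $C(r/r')^w$ balls of radius $r'$.

Let $J\ge0$ be a mollifier supported in $B(0,1/4)$, and let $\zeta=\one_{\{D<1/2\}}*J$. Then $\zeta=1$ where $D\le1/4$, and $\zeta=0$ where $D\ge1$. Its left-invariant derivatives are bounded. Take $0\le\chi\in\mc D(B(0,1))$ with $\chi(0)=1$, and define
$$
f=\chi\sum_{l\ge1}\frac{\zeta\circ\delta_{2^l}}{l},\qquad
\omega=d_c(fe)=\sum_{l\ge1}\frac{\omega_l}{l},\qquad
\omega_l=d_c(\chi\,\zeta\circ\delta_{2^l}\,e).
$$
By \eqref{tube}, the first series converges in $L^1$. The test forms $\omega_l$ satisfy
$$
|\omega_l|\le C2^{la}\one_{\{2^{-l-2}\le D\le2^{-l}\}}+C\one_{\{D\le2^{-l}\}} .
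$$
Hence $\sum_{l\ge L}|\omega_l|/l\le CD^{-a}|\log D|^{-1}\one_{\{D\le2^{-L}\}}$ for $L\ge1$. Since $ap=Q-w$, estimate \eqref{tube} gives
$$
\Big\|\sum_{l\ge L}\frac{|\omega_l|}l\Big\|_{\mc M^p}^p\le C\sum_{l\ge L}l^{-p}\longrightarrow0\qquad\text{as }L\to\infty .
$$
So $\omega$ is closed, compactly supported, and a limit of test forms in $\mc M^p$.

\medskip\noindent\textbf{Step 3: there is no bounded primitive.}
Suppose that $\omega=d_c\psi$ with $\psi$ locally bounded. The smooth form $J_{(m)}*(fe-\psi)$ is closed, so it pairs to zero with $d_c\alpha_1$. For large $m$, this reads
$$
\int_H(J_{(m)}*f)\,e=\int d_c\alpha_1\wedge(J_{(m)}*\psi).
$$
The right side stays bounded. But $f$ is nonnegative and lower semicontinuous, and it equals $+\infty$ on a neighbourhood of $0$ in $H$. By Fatou's lemma the left side tends to infinity, a contradiction.\qed

\begin{remark}\rm
In \cite{BFP} it is asked whether primitives can be chosen with a uniform modulus of continuity. They cannot. Suppose that every closed form in the unit ball of $L^{Q/a}$ had a primitive with modulus $\varpi$. Apply this to $r^a\omega\circ\delta_r$, which has the same norm as $\omega$, and scale back. Then $\omega$ has a primitive with modulus $\varpi(\cdot/r)$. Constants are closed, so we may assume that this primitive vanishes at $0$. As $r\to\infty$ it tends to zero locally uniformly, which forces $\omega=0$.
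\end{remark}

\end{document}
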